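# On the section conjecture for rings of $S$-integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the spectrum of a ring of $S$-integers in which a rational prime $p$ is invertible. Using the recently announced algebraic independence of $p$-adic logarithms, we prove that morphisms from arithmetic schemes to $Y$ correspond exactly to homomorphisms of fundamental groups over $\pi_1(\operatorname{Spec}\mathbf Z[1/p])$, with no condition on the kernel or the image.

# Introduction

## 1. Aims

Grothendieck's anabelian programme [Gro] makes two predictions about a sufficiently hyperbolic scheme $Y$ over a base. Dominant morphisms to $Y$ should correspond to open homomorphisms of fundamental groups, and points of $Y$ should correspond to sections. Both are contained in one stronger assertion: *every* homomorphism $\pi_1(X)\to\pi_1(Y)$ over the fundamental group of the base comes from a morphism. We prove this assertion when the base is $\operatorname{Spec}\mathbf Z[1/p]$ and $Y$ is the spectrum of a ring of $S$-integers.

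For number fields themselves, isomorphisms were treated by Neukirch and Uchida [Neu, U1]. Their method matches up decomposition groups and then applies Chebotarev's theorem. When only finitely many primes may ramify, there are too few decomposition groups for this to work. We use the cup product on the cohomology of a variable character instead, and show that it retains enough $p$-adic logarithms of units to determine the field.

## 2. Main results

Fix a prime $p$, and regard all number fields as subfields of $\overline{\mathbf Q}$. Let $L$ be a number field, and $T$ any set of places of $L$ containing those above $p$ and $\infty$. Write $L_T$ for the maximal extension of $L$ unramified outside $T$, and $G_{L,T}$ for its Galois group. Let $\Omega_0$ be the maximal extension of $\mathbf Q$ unramified outside $p$ and $\infty$.

For a number field $K$, we call a homomorphism $\sigma:G_K\to G_{L,T}$ *geometric* if there is an embedding $\iota:L_T\to\overline{\mathbf Q}$ with $x\circ\iota=\iota\circ\sigma(x)$ for all $x\in G_K$. Such an embedding sends $L$ into $K$.

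**Theorem A.** *Let $\sigma:G_K\to G_{L,T}$ be a continuous homomorphism such that $\sigma(x)$ and $x$ agree on $\Omega_0$ for all $x\in G_K$. Then $\sigma$ is geometric, and the embedding $\iota$ is unique.*

The image of $\sigma$ is not assumed to be open. If it is open, much less compatibility is needed. Let $\chi$ denote the $p$-adic cyclotomic character.

**Theorem B.** *Let $\sigma:G_K\to G_{L,T}$ be a continuous homomorphism with open image. Suppose that either*

1. *$\sigma(x)$ and $x$ agree on $\mathbf Q(\mu_{p^\infty},p^{1/p^\infty})$ for all $x\in G_K$; or*
2. *$\chi\circ\sigma=\chi$ and $[K:\mathbf Q]<2[L:\mathbf Q]$.*

*Then $\sigma$ is geometric.*

Theorem A has two applications. The first is the assertion of §1.

**Theorem C.** *Let $Y=\operatorname{Spec}\mathcal O_{L,T}$, and let $X$ be a connected normal scheme, flat and of finite type over $\mathbf Z[1/p]$. Then morphisms $X\to Y$ correspond bijectively to conjugacy classes of continuous homomorphisms $\pi_1(X)\to\pi_1(Y)$ which commute, up to conjugacy, with the maps to $\pi_1(\operatorname{Spec}\mathbf Z[1/p])$.*

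**Theorem D.** *If $T\subsetneq T'$, the surjection $G_{L,T'}\to G_{L,T}$ has no continuous homomorphic section over any open subgroup.*

All four theorems depend on Theorem 5.1 below, the algebraic independence of $p$-adic logarithms, announced by OpenAI in 2026. We quote that result and have not checked its proof. A reader who prefers not to rely on it should take our theorems as conditional on the weak $p$-adic Schanuel conjecture for algebraic units. We do not settle whether Theorem B holds with no compatibility hypothesis at all.

### Relations to other work

Uchida [U2] conjectured that open homomorphisms between Galois groups of solvably closed extensions are geometric. Hoshi [Hos] proved this for homomorphisms compatible with the cyclotomic characters, and a proof in general is given in [OAI2]. See [Mao] for $m$-step solvable quotients. These results allow ramification at all primes.

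With restricted ramification, Shimizu [Sh1, Sh2] treats isomorphisms under density hypotheses on the sets of primes. For finite sets, Ivanov [Iva] studies how to recover the decomposition groups from the cyclotomic character. Theorem A allows a single ramified rational prime, and homomorphisms that are neither injective nor open.

Multiple $\mathbf Z_p$-extensions have been used in anabelian geometry in [ST] and [PA]. The use of algebraic independence to put spaces of units in general position appears in work of Jaulent [Jau] and Calegari–Mazur [CM].

## 3. Strategy

1. We reduce to showing that $\sigma$ acts on additive $p$-adic characters in the same way as some element of $G_{\mathbf Q}$.
2. For a suitable finite-order character, global cohomology is a half-dimensional subspace of local cohomology at $p$. We show that it is a generic point of a Grassmannian.
3. The map $\sigma$ gives linear relations between the local cup products on the two sides. We show that such relations constrain a generic subspace, at the cost of a small number of auxiliary parameters.
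4. We deform from a cyclotomic character, where pullback along $\sigma$ has large rank, to a character where Step 2 applies. If $\sigma$ is not geometric, the logarithms on the two sides are then independent, and Step 3 gives a numerical inequality.
5. This inequality fails over the Hilbert class field of $\mathbf Q(\mu_{p^a})$ for large $a$.

## 4. Notation and conventions

- We fix an embedding of $\overline{\mathbf Q}$ in $C=\overline{\mathbf Q}_p$. Homomorphisms and cohomology are continuous. For a finite-order character $\psi$, the groups $H^i(-,\psi)$ have coefficients in $C$.
- For a number field $M$, we write $G_{M,p}$ for the Galois group of the maximal extension unramified outside $p\infty$, and $\mathcal G_M$ for its maximal pro-$p$ quotient. For $v\mid p$ we put $n_v=[M_v:\mathbf Q_p]$.
- If $f$ is a function on a subgroup of $G_{\mathbf Q}$, then $(gf)(y)=f(g^{-1}yg)$.

We use two standard facts about a number field $M\supset\mu_{2p}$; see [NSW, §§8.3, 8.7, 10.4].

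**(F1)** The pro-$p$ group $\mathcal G_M$ has a finite presentation in which the number of generators exceeds the number of relations by $r_2(M)+1$. Its cohomology with pro-$p$ coefficients agrees with that of $G_{M,p}$.

**(F2)** The local invariants embed $H^2(\mathcal G_M,\mathbf Q_p(1))$ in the sum-zero hyperplane of $\bigoplus_{w\mid p}\mathbf Q_p$.

# Step 1: Reduction to additive characters

## 5. Logarithms

**Theorem 5.1** ([OAI1, Theorem 1.1]; see the account in [AT]). *Let $\alpha_1,\dots,\alpha_r\in\overline{\mathbf Q}^\times$. If the numbers $\log_p\alpha_i$ are linearly independent over $\mathbf Q$, then they are algebraically independent.*

Let $\mathcal U=\overline{\mathbf Z}^\times\otimes_{\mathbf Z}\overline{\mathbf Q}$, with $G_{\mathbf Q}$ acting on the first factor. This is a direct sum of Artin representations. Extend $\log_p$ to a $\overline{\mathbf Q}$-linear map $\log:\mathcal U\to C$.

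**Corollary 5.2.** *Linearly independent elements of $\mathcal U$ have logarithms that are algebraically independent over $\overline{\mathbf Q}$. Moreover, Leopoldt's conjecture holds for every number field.*

*Proof.* The kernel of $\log_p$ on units is torsion. Any finite set of elements of $\mathcal U$ lies in the span of some multiplicatively independent units, so the first claim follows from Theorem 5.1.

For the second, express the conjugates of a system of fundamental units in terms of multiplicatively independent units. This gives a matrix of rational linear forms. It has full rank when evaluated at real logarithms, by Dirichlet's theorem. Hence it has full rank when evaluated at algebraically independent numbers. ∎

## 6. Fields of definition

Let
$$\mathcal H=\varinjlim_M\operatorname{Hom}(G_M,\mathbf Q_p),$$
the limit being taken under restriction. By inflation–restriction, its $G_M$-invariants are $\mathcal H_M=\operatorname{Hom}(G_M,\mathbf Q_p)$. Elements of $\mathcal H_M$ are unramified outside $p$, and $\dim\mathcal H_M=r_2(M)+1$ by Leopoldt's conjecture.

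**Definition 6.1.** The *field of definition* of a finite-dimensional subspace of $\mathcal H$ is the fixed field of its pointwise stabiliser in $G_{\mathbf Q}$. It is the smallest $E$ such that the subspace lies in $\mathcal H_E$.

**Lemma 6.2.** *If $M$ is totally imaginary, the field of definition of $\mathcal H_M$ is $M$.*

*Proof.* This field $E\subset M$ satisfies $\mathcal H_E=\mathcal H_M$. Thus $[E:\mathbf Q]\ge 2r_2(E)=2r_2(M)=[M:\mathbf Q]$. ∎

Let $\sigma:G_K\to G_{L,T}$ be any homomorphism. If $F'\subset L_T$ is finite over $L$, each $\theta\in\mathcal H_{F'}$ factors through $\operatorname{Gal}(L_T/F')$. So $\sigma^*\theta=\theta\circ\sigma$ is an element of $\mathcal H$, and
$$x(\sigma^*\theta)=\sigma^*(\sigma(x)\theta)\qquad(x\in G_K).\tag{1}$$

**Proposition 6.3.** *At most one embedding $\iota$ induces $\sigma$. One exists if, for a cofinal set of finite extensions $F'$ of $L$ in $L_T$, the following holds:*
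$$\text{there is } g\in G_{\mathbf Q}\text{ such that }\sigma^*\theta=g\theta\text{ for all }\theta\in\mathcal H_{F'}.\tag{$\star$}$$

*Proof.* If $g\in G_{\mathbf Q}$ extends an embedding inducing $\sigma$, then $\sigma^*\theta=g\theta$ for all $\theta$. By Lemma 6.2 this determines $g$ on every totally imaginary $F'$, and hence on $L_T$.

Conversely, the sets of $g$ satisfying $(\star)$ are compact, non-empty, and decrease as $F'$ grows. Choose $g$ in their intersection. By (1), the element $g^{-1}xg$ acts on each $\mathcal H_{F'}$ as $\sigma(x)$ does. By Lemma 6.2 it therefore restricts to $\sigma(x)$ on $L_T$. Take $\iota=g|_{L_T}$. ∎

# Step 2: Cohomology in general position

## 7. Units and Artin representations

For an Artin representation $R$ of $G_{\mathbf Q}$ over $\overline{\mathbf Q}$, put
$$V(R)=R\otimes C,\qquad W(R)=\operatorname{Hom}_{\overline{\mathbf Q}}(R,C).$$
Let $B(R)\subset W(R)$ be the span of the maps $\log\circ f$ with $f\in\operatorname{Hom}_{G_{\mathbf Q}}(R,\mathcal U)$. Let $A(R)\subset V(R)$ be its annihilator. All four constructions commute with direct sums.

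Call a finite-order character of $G_M$ *admissible* if it is unramified outside $p$ and non-trivial on every decomposition group above $p$.

**Proposition 7.1.** *Let $M$ be totally imaginary of degree $n$, let $\psi$ be admissible, and put $R=\operatorname{Ind}_M^{\mathbf Q}\psi$. There is a decomposition $R=\bigoplus_{v\mid p}R_v$ of $\overline{\mathbf Q}$-vector spaces, with $\dim R_v=n_v$, and there are isomorphisms*
$$H^1(M_v,\psi)\cong R_v\otimes C,\qquad H^1(M_v,\psi^{-1}(1))\cong\operatorname{Hom}(R_v,C)$$
*which carry the Tate pairing to the canonical pairing. Under these isomorphisms, localisation identifies*
$$H^1(G_{M,p},\psi)=A(R),\qquad H^1(G_{M,p},\psi^{-1}(1))=B(R).$$
*Both spaces have dimension $n/2$.*

*Proof.* Let $M_\psi$ be the field cut out by $\psi$. By admissibility, $\psi$ does not occur in the permutation module on the primes of $M_\psi$ above $p$. Kummer theory therefore identifies the global and semi-local $H^1$ of $\psi^{-1}(1)$ with the $\psi$-eigenspaces in the global and semi-local units of $M_\psi$.

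The logarithm identifies the second eigenspace with $(M_\psi\otimes_{\mathbf Q}C)^\psi$. This is the space of functions $f:G_{\mathbf Q}\to C$ with $f(\tau h)=\psi(h)f(\tau)$ for $h\in G_M$, which is $W(R)$. Grouping the cosets $\tau G_M$ by the prime they induce on $M$ gives the subspaces $R_v$.

By Frobenius reciprocity, the image of the global units is $B(R)$. It has dimension $n/2$, and localisation is injective, by Dirichlet's theorem and Leopoldt's conjecture for $M_\psi$. We define the isomorphism for $H^1(M_v,\psi)$ by duality. Since the class number of $M_\psi$ is finite, class field theory identifies $H^1(G_{M,p},\psi)$ with the annihilator of the global units. ∎

**Note 7.2.** Suppose $E\subset F$ are totally imaginary, and $\psi_F$ is an admissible character which is the restriction of an admissible character $\psi_E$ of $G_E$. Then
$$\operatorname{Ind}_F^{\mathbf Q}\psi_F=R_1\oplus R_2,\qquad R_1=\operatorname{Ind}_E^{\mathbf Q}\psi_E.$$
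On both $V$ and $W$, corestriction from $F$ to $E$ is a non-zero multiple of the projection to the first summand. Indeed, on $W$ it is the trace, which is restriction of functionals to $R_1$. On $V$ it is the transpose of the restriction map on $W$.

**Proposition 7.3.** *In Proposition 7.1, suppose $R$ is irreducible. Let $k_0\subset C$ be generated over $\overline{\mathbf Q}$ by the logarithms of all the isotypic components of $\mathcal U$ other than that of $R$.*

1. *$A(R)$ and $B(R)$ are generic over $k_0$: as points of their Grassmannians, they have transcendence degree $n^2/4$ over $k_0$.*
2. *If an Artin representation $R'$ does not contain $R$, then $A(R')$ and $B(R')$ are defined over $k_0$.*

*Proof.* The evaluation map $R\otimes\operatorname{Hom}_{G_{\mathbf Q}}(R,\mathcal U)\to\mathcal U$ is injective, with image the $R$-isotypic component. By Corollary 5.2, $B(R)$ is the row space of an $(n/2)\times n$ matrix whose entries are algebraically independent over $k_0$. This proves (1). Part (2) follows from the definitions. ∎

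# Step 3: A transcendence inequality

## 8. Generic subspaces and local pairings

This section is linear algebra. Let $k_0\subset C$ be a subfield. Let $V$ be a finite-dimensional $C$-vector space with a $k_0$-structure, and $W$ its dual. Suppose given two decompositions defined over $k_0$,
$$V=\bigoplus_{v\in I}V_v=V^{(1)}\oplus V^{(2)},\qquad |I|=s,\quad \dim V_v=n_v.$$
Let $H=H_1\oplus H_2$, where $H_2\subset V^{(2)}$ is defined over $k_0$, and $H_1\subset V^{(1)}$ is half-dimensional and generic over $k_0$. Write $\operatorname{pr}_1$ for the projections to $V^{(1)}$ and to its dual $W^{(1)}$.

**Proposition 8.1.** *Let $A'$ and $B'$ be finite-dimensional spaces with $k_0$-structures, and let $\omega'_1,\dots,\omega'_{s'}$ be bilinear forms on $A'\times B'$ defined over $k_0$. Suppose that $i:A'\to H$ and $j:B'\to H^\perp$ are $C$-linear maps with the following properties:*

- *each form $\omega_v(a,b)=\langle i_v(a),j_v(b)\rangle$ is a $C$-linear combination of the $\omega'_w$;*
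- *the maps $\operatorname{pr}_1\circ i$ and $\operatorname{pr}_1\circ j$ both have rank at least $h$.*

*Then*
$$h^2\le ss'+4\sum_v n_v^2.$$

*Proof.* We first enlarge the images of $i$ and $j$ to orthogonal subspaces that depend on few parameters.

Adjoining $ss'$ coefficients to $k_0$ gives a field $k_1$ over which every $\omega_v$ is defined. Let $A'_v\subset A'$ and $B'_v\subset B'$ be the left and right kernels of $\omega_v$. They are defined over $k_1$ and have codimension at most $n_v$. Put
$$Y=i(A')+\bigoplus_v i_v(A'_v),\qquad Z=j(B')+\bigoplus_v j_v(B'_v).$$
The spaces $i(A')$ and $j(B')$ are orthogonal. By the definition of the kernels, so are $Y$ and $Z$.

Choose a projector $e_v$ of $A'$, defined over $k_1$, with kernel $A'_v$. Replacing each component $i_v$ of $i$ by $i_ve_v$ in the term $i(A')$ does not change $Y$. The map $i_ve_v$ is specified over $k_1$ by at most $n_v^2$ numbers, and so is the subspace $i_v(A'_v)\subset V_v$. The same applies to $Z$. Hence $Y$ and $Z$ are defined over a field $k$ with
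$$\operatorname{trdeg}(k/k_0)\le ss'+4\sum_v n_v^2.\tag{2}$$

We now pass to $V^{(1)}$. Let $H_2^\perp\subset W^{(2)}$ be the annihilator of $H_2$, and set
$$Y_1=\operatorname{pr}_1\bigl(Y\cap(V^{(1)}\oplus H_2)\bigr),\qquad Z_1=\operatorname{pr}_1\bigl(Z\cap(W^{(1)}\oplus H_2^\perp)\bigr).$$
These spaces are defined over $k$ and are still orthogonal. They contain $\operatorname{pr}_1i(A')$ and $\operatorname{pr}_1j(B')$ respectively, so
$$\dim(Y_1\cap H_1)\ge h,\qquad\dim(Z_1\cap H_1^\perp)\ge h.$$

Put $m=\dim V^{(1)}$. By orthogonality, one of $Y_1$ and $Z_1$ has dimension $y\le m/2$. The $(m/2)$-dimensional subspaces meeting it in dimension at least $h$ form a Schubert variety defined over $k$, of codimension $h(m/2-y+h)\ge h^2$. This variety contains $H_1$ or $H_1^\perp$. That point therefore has transcendence degree at most $m^2/4-h^2$ over $k$, while it has transcendence degree $m^2/4$ over $k_0$. Thus $\operatorname{trdeg}(k/k_0)\ge h^2$, and (2) gives the result. ∎

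# Step 4: Deformation to a generic character

Throughout this step, $F$ and $F'$ are number fields containing $\mu_{2p}$, and
$$\sigma:G_F\to\mathcal G_{F'}$$
is a homomorphism with $\chi\circ\sigma=\chi$. Let $q':\mathcal G_{F'}\to\Gamma'$ be the maximal torsion-free abelian quotient. The coordinates of $q'$ form a basis of $\mathcal H_{F'}$. Since $\log\chi$ factors through $q'$, both $q'$ and $q'\sigma$ are non-zero on every decomposition group at a finite prime.

Fix a finite Galois extension $N/\mathbf Q$ containing $F$ and $F'$.

## 9. Choosing characters

**Lemma 9.1.** *Let $\Gamma\cong\mathbf Z_p^r$, let $0\ne\lambda\in\mathbf Z_p[[\Gamma]]$, and let $f_1,\dots,f_t$ be non-zero homomorphisms from groups to $\Gamma$. Then $\Gamma$ has a finite-order character $\psi$ such that $\psi(\lambda)\ne0$ and every $\psi\circ f_i$ is non-trivial.*

*Proof.* Choose $\gamma_i\ne0$ in the image of $f_i$. The ring $\mathbf Z_p[[\Gamma]]$ is a domain, so $\lambda\prod_i([\gamma_i]-1)$ is non-zero. It has non-zero image in the group ring of some finite quotient, and hence under some finite-order character. ∎

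**Note 9.2.** Let $M\subset N$, and let $q:G_M\to\Gamma$ be a homomorphism whose coordinates span a space with field of definition $M$. Then the maps $gq|_{G_N}$, for $g\in G_{\mathbf Q}/G_M$, are distinct. Applying Lemma 9.1 to their differences, we can arrange that the characters $g(\psi\circ q)|_{G_N}$ are distinct. In that case $\operatorname{Ind}_M^{\mathbf Q}(\psi\circ q)$ is irreducible, and each of these characters occurs in it exactly once.

We have not restricted the ramification of $\sigma$. The next result shows that the primes away from $p$ make no contribution.

**Proposition 9.3.** *Let $v\nmid p$ be a finite prime of $F$.*

1. *The map $\sigma^*:H^2(\mathcal G_{F'},\mathbf Q_p(1))\to H^2(F_v,\mathbf Q_p(1))$ is zero.*
2. *For any finite-order character $\psi$ of $\Gamma'$, the pullback of $H^1(\mathcal G_{F'},\psi^{-1}(1))$ is locally trivial at $v$.*

*Proof.* (1) By (F2), this map has the form $\sum_{w\mid p}c_w\operatorname{inv}_w$. By Lemma 6.2 and Note 9.2, we can choose an admissible $\psi$ such that $R'=\operatorname{Ind}_{F'}^{\mathbf Q}\psi$ is irreducible and $\psi\circ\sigma$ is non-trivial at $v$. Then $H^1(F_v,\psi\circ\sigma)=0$, so the functional $\sum c_w\operatorname{inv}_w$ kills all cup products of $A(R')$ with $B(R')$.

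It follows that $B(R')$ is stable under the operator which multiplies the $w$-component of $W(R')$ by $c_w$. If the $c_w$ were not all equal, $B(R')$ would be stable under a non-trivial coordinate projector. This is a proper closed condition defined over $\overline{\mathbf Q}$, so it contradicts Proposition 7.3. Hence the $c_w$ are equal, and the functional vanishes by (F2).

(2) Restriction to an open subgroup is injective on cohomology in characteristic zero. We may therefore replace $F'$ and $F$ by the fields cut out by $\psi$ and $\psi\circ\sigma$, and assume that $\psi=1$. For $b\in H^1(\mathcal G_{F'},\mathbf Q_p(1))$, part (1) shows that $\log\chi\cup\sigma^*b$ vanishes at $v$. Since $\log\chi$ spans $H^1(F_v,\mathbf Q_p)$, local duality shows that $\sigma^*b$ vanishes at $v$. ∎

## 10. The comparison

Let $E\subset F$ be the field of definition of $\sigma^*\mathcal H_{F'}$, and assume that $E$ is totally imaginary. The map $q'\sigma$ extends uniquely to a homomorphism $q:G_E\to\Gamma'\otimes\mathbf Q_p$. Let $\Gamma$ be the lattice $\Gamma'+q(G_E)$, and put $\Lambda=\mathbf Z_p[[\Gamma]]$.

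A finite-order character $\psi$ of $\Gamma$ gives three characters
$$\psi'=\psi\circ q',\qquad\psi_E=\psi\circ q,\qquad\psi_F=\psi_E|_{G_F}=\psi'\circ\sigma.$$
All three are unramified outside $p$. We call $\psi$ admissible if all three are admissible. Pullback along $\sigma$, followed by corestriction from $F$ to $E$, gives maps
$$\alpha_\psi:H^1(\mathcal G_{F'},\psi')\to H^1(G_E,\psi_E),$$
$$\beta_\psi:H^1(\mathcal G_{F'},\psi'^{-1}(1))\to H^1(G_E,\psi_E^{-1}(1)).$$

**Lemma 10.1.** *Suppose $\alpha_{\psi_0}$ and $\beta_{\psi_0}$ have rank at least $h$ for some admissible $\psi_0$. Then there is $0\ne\lambda\in\Lambda$ such that $\alpha_\psi$ and $\beta_\psi$ have rank at least $h$ whenever $\psi(\lambda)\ne0$.*

*Proof.* Choose a presentation of $\mathcal G_{F'}$ as in (F1), with $a$ generators and $b$ relations. Let $\mathcal G_{F'}$ act on $\Lambda$ through $[q']$. The $1$-cocycles form the kernel of a matrix $\partial:\Lambda^a\to\Lambda^b$, and the same holds after specialising at any character.

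By Proposition 7.1, the space of cocycles at $\psi_0$ has dimension $r_2(F')+1=a-b$. So $\partial$ has rank $b$ at $\psi_0$. Cramer's rule now gives $\Lambda$-valued cocycles whose specialisations span the cocycles at $\psi_0$.

Pull these back along $\sigma$ and corestrict them to $G_E$, using a fixed set of coset representatives. Let $y_0(x)=[q(x)]-1$ be the basic coboundary. By hypothesis, we can select $y_1,\dots,y_h$ among the resulting cocycles so that $y_0,\dots,y_h$ specialise at $\psi_0$ to linearly independent functions on $G_E$. Hence there are $x_0,\dots,x_h\in G_E$ such that
$$\det\bigl(y_i(x_j)\bigr)\in\Lambda$$
is non-zero at $\psi_0$. Wherever this determinant is non-zero, $\alpha_\psi$ has rank at least $h$.

The same argument, with the action $\chi\cdot[q']^{-1}$, treats $\beta_\psi$. Let $\lambda$ be the product of the two determinants. ∎

**Theorem 10.2.** *Let $s$ and $s'$ be the numbers of primes above $p$ in $F$ and $F'$. Suppose that $\alpha_{\psi_0}$ and $\beta_{\psi_0}$ have rank at least $h$ for some admissible $\psi_0$, and that*
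$$h^2>ss'+4\sum_{v\mid p}[F_v:\mathbf Q_p]^2.\tag{3}$$
*Then $(\star)$ holds for $F'$.*

*Proof.* Suppose it fails. Then $gq'\ne q$ on $G_N$ for every $g\in G_{\mathbf Q}$, and only finitely many maps $gq'|_{G_N}$ occur. By Lemmas 9.1 and 10.1, we can choose an admissible $\psi$ such that:

- **(a)** $\alpha_\psi$ and $\beta_\psi$ have rank at least $h$;
- **(b)** the characters $g\psi_E|_{G_N}$, for $g\in G_{\mathbf Q}/G_E$, are distinct;
- **(c)** $g\psi'|_{G_N}\ne\psi_E|_{G_N}$ for every $g\in G_{\mathbf Q}$.

Write
$$R'=\operatorname{Ind}_{F'}^{\mathbf Q}\psi',\qquad R=\operatorname{Ind}_F^{\mathbf Q}\psi_F=R_1\oplus R_2,$$
as in Note 7.2. By (b), $R_1$ is irreducible. By (c), it does not occur in $R'$. Moreover, $\operatorname{Hom}_{G_{\mathbf Q}}(R,R_1)$ is the $\psi_F$-eigenspace of $G_F$ on $R_1$, which has dimension one by (b). So $R_1$ does not occur in $R_2$ either.

Let $k_0$ be the field attached to $R_1$ in Proposition 7.3. Then $A(R_1)$ is generic over $k_0$. The spaces $A(R_2)$, $A(R')$ and $B(R')$ are defined over $k_0$, and so are the local pairings $\omega'_w$ between the last two.

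Pullbacks of classes in $A(R')$ are unramified outside $p$, since they become additive characters over a finite extension. Pullbacks of classes in $B(R')$ are unramified outside $p$ by Proposition 9.3. Thus $\sigma^*$ gives maps
$$i:A(R')\to A(R),\qquad j:B(R')\to B(R)=A(R)^\perp.$$
By (a) and Note 7.2, their projections to the $R_1$-summands have rank at least $h$.

Finally, let $v\mid p$ be a prime of $F$. By (F2), the functional $\operatorname{inv}_v\circ\sigma^*$ on $H^2(\mathcal G_{F'},\mathbf Q_p(1))$ has the form $\sum_w c_{v,w}\operatorname{inv}_w$. Since pullback respects cup products,
$$\langle i_v(a),j_v(b)\rangle=\sum_w c_{v,w}\,\omega'_w(a,b).$$
Proposition 8.1 now applies with $H=A(R_1)\oplus A(R_2)$, and contradicts (3). ∎

# Step 5: Proofs of the main theorems

Let $H_a$ be the Hilbert class field of $\mathbf Q(\mu_{p^a})$, for $a\ge2$, and let $h_a$ be the class number. The field $H_a$ lies in $\Omega_0$ and is Galois over $\mathbf Q$. The prime of $\mathbf Q(\mu_{p^a})$ above $p$ is principal, so $H_a$ has $h_a$ primes above $p$, each of local degree $\varphi(p^a)$. By [Was, Theorem 4.20], the minus class number satisfies
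$$\log h_a^-\sim\tfrac14\varphi(p^a)\log p^a.\tag{4}$$

## 11. Proof of Theorem A

Let $F_1\subset L_T$ be a finite Galois extension of $L$. Let $K_1$ be the fixed field of $\sigma^{-1}\operatorname{Gal}(L_T/F_1)$, and let $d$ be the larger of $[F_1:\mathbf Q]$ and $[K_1:\mathbf Q]$. By (4), we can choose $a$ so that
$$\varepsilon:=\frac1{\min(h_a,\varphi(p^a))}<\frac1{20d^2}.$$
Put
$$F_0=H_a,\qquad F'=F_1F_0,\qquad F=K_1F_0,$$
with degrees $n_0$, $n'$ and $n$ respectively. The hypothesis of Theorem A shows that $\sigma$ induces a map $G_F\to\mathcal G_{F'}$ commuting with the natural maps to $\mathcal G_{F_0}$.

In particular, $\sigma^*$ is the identity on $\mathcal H_{F_0}$. By Lemma 6.2, the field $E$ of §10 contains $F_0$, so it is totally imaginary. The map $\log\chi$ extends linearly to $\Gamma$, and sends it into $\log\chi(G_{F_0})$. A character of the latter group of sufficiently large finite order gives an admissible character of $G_{F_0}$ and an admissible character of $\Gamma$. Denote both by $\psi_0$.

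On classes pulled back from $F_0$, the maps $\alpha_{\psi_0}$ and $\beta_{\psi_0}$ equal $[F:E]$ times restriction from $F_0$ to $E$. They are therefore injective on these classes. By Proposition 7.1, both have rank at least $h=n_0/2$.

Each local degree of $F$ above $p$ is at most $n/h_a\le\varepsilon n$. We also have $s\le n/\varphi(p^a)\le\varepsilon n$, $s'\le n'$, and $n,n'\le dn_0$. Hence
$$ss'+4\sum_v n_v^2\le5\varepsilon d^2n_0^2<n_0^2/4=h^2.$$
Theorem 10.2 gives $(\star)$ for $F'$. Since $F_1$ was arbitrary, Proposition 6.3 completes the proof. ∎

**Remark.** Some splitting of $p$ is essential. If $p$ is odd and regular and $M=\mathbf Q(\mu_p)$, then $\mathcal G_M$ is a free pro-$p$ group. Every surjection from a pro-$p$ group onto $\mathcal G_M$ then splits, so the pro-$p$ analogues of Theorems A and D over this field are false.

## 12. Proof of Theorem B

We can no longer take the split primes from a field common to both sides. The following lemma supplies them.

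**Lemma 12.1.** *Suppose $\sigma:G_K\to G_{L,T}$ satisfies $\chi\circ\sigma=\chi$. If $D\subset G_K$ is a decomposition group above $p$, then $\sigma(D)$ has infinite index.*

*Proof.* Let $H_\infty=\bigcup_aH_a$, and let $\mathcal X$ be the prime-to-$p$ part of $\operatorname{Gal}(H_\infty/\mathbf Q(\mu_{p^\infty}))$. By Iwasawa's formula [Was, Theorem 13.13], the $p$-part of $h_a$ is $p^{O(p^a)}$. Thus (4) shows that $\mathcal X$ is infinite.

For $b\ge2$, the group $\operatorname{Gal}(\mathbf Q(\mu_{p^\infty})/\mathbf Q(\mu_{p^b}))$ is pro-$p$. Its invariants on $\mathcal X$ are therefore isomorphic to its coinvariants. These form the prime-to-$p$ class group of $\mathbf Q(\mu_{p^b})$, which is finite.

Suppose $\sigma(D)$ is open. Its image $\overline D$ in $\operatorname{Gal}(H_\infty/\mathbf Q)$ meets $\mathcal X$ in an open subgroup. The image of wild inertia is a normal pro-$p$ subgroup of $\overline D$, so it commutes with the infinite group $\overline D\cap\mathcal X$. But wild inertia has open image under $\chi$. This contradicts the finiteness of the invariants. ∎

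*Proof of Theorem B.* Enlarging $L$, we may assume that $\sigma$ is onto $G=G_{L,T}$.

We first shrink $K$. Let $U$ run through the open normal subgroups of $G$ whose fixed field $F'_U$ contains $\mu_{2p}$. Let $E_U$ be the field of definition of $\sigma^*\mathcal H_{F'_U}$. By (1), the group $G_K$ preserves $E_U$. Since $\sigma^*$ is injective, Lemma 6.2 shows that $x\in G_K$ acts trivially on $E_U$ exactly when $\sigma(x)\in U$. So $G/U$ acts faithfully on $E_U$, with fixed field $K\cap E_U$.

These subfields of $K$ increase as $U$ shrinks, so they are eventually equal to one field $K_0$. Then $E_U/K_0$ is Galois with group $G/U$. In the limit we obtain a surjection $\sigma_0:G_{K_0}\to G$ extending $\sigma$, with $\sigma_0^{-1}(U)=G_{E_U}$ for all small $U$.

We claim that $\chi\circ\sigma_0=\chi$.

- In case (1), the maps $x\mapsto x$ and $x\mapsto\sigma_0(x)$ give two homomorphisms from $G_{K_0}$ to $\operatorname{Gal}(\mathbf Q(\mu_{p^\infty},p^{1/p^\infty})/\mathbf Q)$. They agree on an open normal subgroup, so their values at any $x$ differ by an element centralising an open subgroup of $\mathbf Z_p\rtimes\mathbf Z_p^\times$. Such an element is trivial.
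- In case (2), injectivity of $\sigma^*$ gives $r_2(E_U)\ge r_2(F'_U)$. Thus $[K_0:\mathbf Q]\ge[L:\mathbf Q]>\tfrac12[K:\mathbf Q]$, and $K_0=K$.

Replace $\sigma$ by $\sigma_0$. For small $U$, take $F'=F'_U$ and $F=E_U$, of degrees $n'$ and $n$. In the notation of §10 we now have $E=F$, and $G_F\to\mathcal G_{F'}$ is surjective. Hence $\alpha_\psi$ and $\beta_\psi$ are injective, and we may take $h=n'/2$ at any admissible character.

The ratio $n/n'$ does not depend on $U$. As $U$ shrinks, Lemma 12.1 gives $\max_v n_v=o(n)$. Since $F$ eventually contains each $\mu_{p^a}$, we also have $s=o(n)$. So (3) holds for all small $U$. Theorem 10.2 and Proposition 6.3 show that $\sigma_0$ is geometric, and hence so is $\sigma$. ∎

## 13. Applications

*Proof of Theorem C.* Let $K$ be the algebraic closure of $\mathbf Q$ in the function field of $X$. Then $X_{\mathbf Q}$ is geometrically connected over $K$, and $\pi_1(X_{\mathbf Q})$ surjects onto both $\pi_1(X)$ and $G_K$. Let $\sigma:\pi_1(X)\to G_{L,T}$ be a homomorphism of the stated kind. After changing base points, we may assume that it commutes exactly with the maps to $\operatorname{Gal}(\Omega_0/\mathbf Q)$.

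We first show that the restriction of $\sigma$ to $\pi_1(X_{\mathbf Q})$ factors through $G_K$. Let $F'\subset L_T$ be finite and Galois over $L$, and let $N/\mathbf Q$ be a finite Galois extension containing $K$ and $F'$. Put $X_N=X_{\mathbf Q}\times_KN$. By Hilbert's irreducibility theorem, there is a closed point $x\in X_N$ such that $G_{k(x)}$ and $\pi_1(X_N)$ have the same image in $\operatorname{Gal}(F'/L)$. By Theorem A, the map $G_{k(x)}\to G_{L,T}$ is geometric. Since $k(x)$ contains every conjugate of $F'$, the image in $\operatorname{Gal}(F'/L)$ is trivial. As $F'$ was arbitrary, $\sigma$ kills the geometric fundamental group.

Theorem A now gives an embedding $\iota$ inducing $\sigma$, with $\iota(L)\subset K$. Since $X$ is normal, this defines a morphism $X\to\operatorname{Spec}\mathcal O_L[1/p]$. It remains to see that its image avoids each finite prime $w\in T$ not above $p$.

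Let $u\in\mathcal O_L$ generate a positive power of $w$. All the $p$-power roots of $u$ lie in $L_T$. Since $\sigma$ is defined on $\pi_1(X)$, the $p$-power roots of $\iota(u)$ generate extensions unramified over $X$. So the valuation of $\iota(u)$ at each point of codimension one is divisible by every power of $p$, and is therefore zero. Thus $\iota(u)$ is a unit on $X$, as required.

Finally, a morphism $X\to Y$ is determined by the embedding $L\to K$. By the uniqueness of $\iota$, this embedding is determined by the conjugacy class of $\sigma$. ∎

*Proof of Theorem D.* Suppose there is a section over $\operatorname{Gal}(L_T/K)$, and compose it with restriction to obtain $\sigma:G_K\to G_{L,T'}$. By Theorem A, $\sigma$ is induced by an embedding $\iota$ of $L_{T'}$. Since $\sigma$ kills $\operatorname{Gal}(\overline{\mathbf Q}/L_T)$, we have $\iota(L_{T'})\subset L_T$. By uniqueness, $\iota$ is the identity on $L_T$. Hence $L_{T'}=L_T$.

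But any $w\in T'\setminus T$ ramifies in $L_{T'}$, since that field contains all $p$-power roots of a generator of a power of $w$. This is a contradiction. ∎

# References

- [AT] *Arithmetic tensor geometry and the cost of sharing information*, arXiv:2612.21913.
- [CM] F. Calegari and B. Mazur, *Nearly ordinary Galois deformations over arbitrary number fields*, J. Inst. Math. Jussieu **8** (2009).
- [Gro] A. Grothendieck, *Brief an G. Faltings*, in Geometric Galois Actions 1, LMS Lecture Notes **242**, 1997.
- [Hos] Y. Hoshi, *Homomorphisms of global solvably closed Galois groups compatible with cyclotomic characters*, Tohoku Math. J. **77** (2025).
- [Iva] A. Ivanov, *On some anabelian properties of arithmetic curves*, Manuscripta Math. **144** (2014).
- [Jau] J.-F. Jaulent, *Sur l'indépendance $\ell$-adique de nombres algébriques*, J. Number Theory **20** (1985).
- [Mao] Y. Mao, *Open homomorphisms between $m$-step solvable Galois groups of number fields*, arXiv:2611.24495.
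- [Neu] J. Neukirch, *Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlkörper*, Invent. Math. **6** (1969).
- [NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.
- [OAI1] OpenAI, preprint on algebraic independence of $p$-adic logarithms and Leopoldt's conjecture, 2026; cited through [AT] and [PA, §2].
- [OAI2] OpenAI, *Open homomorphisms of global solvably closed Galois groups*, preprint, October 2026, github.com/openai/math.
- [PA] *The pro-$p$ anabelian geometry of number fields with a complex prime*, arXiv:2612.29355.
- [Sh1] R. Shimizu, *The Neukirch–Uchida theorem with restricted ramification*, J. reine angew. Math. **785** (2022).
- [Sh2] R. Shimizu, *Isomorphisms of Galois groups of number fields with restricted ramification*, Math. Nachr. **296** (2023).
- [ST] M. Saïdi and A. Tamagawa, *The $m$-step solvable anabelian geometry of number fields*, J. reine angew. Math. **789** (2022).
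- [U1] K. Uchida, *Isomorphisms of Galois groups*, J. Math. Soc. Japan **28** (1976).
- [U2] K. Uchida, *Homomorphisms of Galois groups of solvably closed Galois extensions*, J. Math. Soc. Japan **33** (1981).
- [Was] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
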